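# Seiberg–Witten Floer spectra for $b_1>0$ without a Floer framing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sasahira and Stoffregen constructed a Seiberg–Witten Floer homotopy type for closed spin$^c$ 3-manifolds with torsion first Chern class and vanishing triple cup product. It depends on a Floer framing, chosen from a torsor over the $K$-theory of the Picard torus. We remove this dependence. We identify the framings with an explicit coset in the rational cohomology of the Picard torus, described by linking numbers. A rational desuspension then gives a homotopy type depending only on the spin$^c$ manifold. It is an actual finite spectrum once an explicit integer is inverted.

We also show that the corresponding integral statement is false. For certain circle bundles over a surface of genus two, there is an involution which preserves none of the framed homotopy types. Finally, we prove that the infimum over framings in the definition of the invariant $\kappa$ is unnecessary.

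## 1. Introduction

### 1.1 Background

Monopole Floer homology, constructed by Kronheimer and Mrowka [KM], is the three-dimensional part of Seiberg–Witten theory. Cohen, Jones and Segal [CJS] proposed that such homologies should come from stable homotopy types. For rational homology spheres, Manolescu [Ma] obtained a homotopy type $\mathit{SWF}(Y,\mathfrak s)$ by the finite-dimensional approximation of Bauer and Furuta [BF]. For $b_1>0$, Kronheimer–Manolescu [KMa] and Khandhawit–Lin–Sasahira [KLS] obtained systems of spectra, and Sasahira and Stoffregen [SS] obtained a single finite object.

Call a closed, connected, oriented spin$^c$ 3-manifold $(Y,\mathfrak s)$ *admissible* if $c_1(\mathfrak s)$ is torsion and the triple cup product on $H^1(Y;\mathbb Z)$ is zero. Put $B=\mathrm{Pic}(Y)=H^1(Y;\mathbb R)/H^1(Y;\mathbb Z)$. The main theorem of [SS] (Theorem 1.1.1 there) takes an admissible pair and a *Floer framing* $\mathfrak P$. It produces a finite $S^1$-equivariant stable homotopy type $\mathcal{SWF}(Y,\mathfrak s,\mathfrak P)$, parameterized over $B$.

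The framings form a torsor $\mathrm{Fr}(Y,\mathfrak s)$ over $K(B)$, and a change of framing suspends the homotopy type by a virtual bundle. For $b_1\ge2$ this is more than a shift of degree. In [SS, Theorem 1.2.1] the dependence is removed only after applying a complex-oriented cohomology theory. The theory of twisted spectra [Do, HM] keeps the polarization as part of the data and does not select a trivialization.

We remove the framing from the homotopy type itself. Let $\mathcal T(B)$ be the set of finite $S^1$-equivariant stable homotopy types over $B$. The group $K(B)$ acts on it by fiberwise suspension, with $S^1$ acting on bundles by scalars. Put
$$\mathcal T_{\mathbb Q}(B)=\mathcal T(B)\times_{K(B)}\bigl(K(B)\otimes\mathbb Q\bigr),$$
and write $\Sigma^xU$ for the class of $(U,x)$. Since $K(B)$ is torsion-free, $\mathcal T(B)$ injects into $\mathcal T_{\mathbb Q}(B)$. When $B$ is a point, these are the rational suspensions used in [Ma].

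**Theorem 1.1.1.** *Let $(Y,\mathfrak s)$ be admissible. There is a homotopy type $\mathcal{SWF}(Y,\mathfrak s)\in\mathcal T_{\mathbb Q}(B)$, independent of all auxiliary choices and natural under orientation-preserving diffeomorphisms, such that*
$$\mathcal{SWF}(Y,\mathfrak s,\mathfrak P)=\Sigma^{\mathbf n(\mathfrak P)}\mathcal{SWF}(Y,\mathfrak s)$$
*for every Floer framing $\mathfrak P$. Here $\mathbf n(\mathfrak P)$ is the class of Theorem 1.2.1. If $b_1(Y)=0$, then $\mathcal{SWF}(Y,\mathfrak s)=\mathit{SWF}(Y,\mathfrak s)$.*

*Let $t$ be the exponent of the finite subgroup of $H^2(Y;\mathbb Z)$ generated by products of classes in $H^1(Y;\mathbb Z)$. Up to a formal shift by a rational multiple of $\mathbb C$, which is needed already for $b_1=0$, the following hold.*

1. *After inverting $6t$, the invariant is represented by a finite $S^1$-spectrum parameterized over $B$. Its pushforward to a point is a finite $\mathbb Z[1/6t]$-local $S^1$-spectrum whose homotopy type depends only on $(Y,\mathfrak s)$.*
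2. *Its pullback along multiplication by $6t$ on $B$ is represented by a finite parameterized $S^1$-spectrum, with no primes inverted.*
3. *If the circle action is forgotten, it suffices in (1) to invert $6$.*

### 1.2 Floer framings and four-manifolds

The Chern character identifies $K(B)$ with $H^{\rm ev}(B;\mathbb Z)$, and we use this identification for all tori. We regard $H^j(B;\mathbb Q)$ as the space of alternating $j$-forms on $H^1(Y;\mathbb Z)$.

A *filling* is a compact connected spin$^c$ 4-manifold $(X,\mathfrak t)$ with boundary $(Y,\mathfrak s)$. Suppose $x,y\in H^2(X;\mathbb Q)$ vanish on $Y$. Put $x\cdot y=\langle\tilde x\cup y,[X,Y]\rangle$, where $\tilde x$ is any relative lift of $x$. With $c=c_1(\mathfrak t)$, define $\tau(X,\mathfrak t)=\tau_0+\tau_2+\tau_4\in H^{\rm ev}(\mathrm{Pic}(X);\mathbb Q)$ by
$$\tau_0=\frac{c\cdot c-\sigma(X)}8,\qquad \tau_2(a_1,a_2)=-\frac12\,c\cdot(a_1a_2),$$
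$$\tau_4(a_1,\dots,a_4)=\frac13\bigl[(a_1a_2)\cdot(a_3a_4)-(a_1a_3)\cdot(a_2a_4)+(a_1a_4)\cdot(a_2a_3)\bigr].$$
Admissibility is what makes these pairings defined. Let $r:\mathrm{Pic}(X)\to B$ be restriction.

Given classes $a_i\in H^1(Y;\mathbb Z)$, choose dual surfaces $S_i$ in general position. Let $C_{ij}=S_i\cap S_j$, and let $C_{12}'$ be the intersection of parallel copies of $S_1$ and $S_2$. These curves are rationally null-homologous. Let $q_{\mathfrak s}:\mathrm{Tors}\,H^2(Y;\mathbb Z)\to\mathbb Q/\mathbb Z$ be the quadratic function of $\mathfrak s$, recalled in Section 2.2.

**Theorem 1.2.1.** *There is a unique map $\mathbf n:\mathrm{Fr}(Y,\mathfrak s)\to H^{\rm ev}(B;\mathbb Q)$ such that every filling satisfies*
$$\operatorname{ind}(D_X,\mathfrak P)=\tau(X,\mathfrak t)+r^*\mathbf n(\mathfrak P).\tag{1.1}$$
*It is $K(B)$-equivariant and natural under orientation-preserving diffeomorphisms. It is a bijection onto the set of classes $n_0+n_2+n_4+\cdots$ which satisfy, modulo $\mathbb Z$,*
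$$\begin{aligned}
n_0&\equiv(\sigma(X)-c\cdot c)/8\quad\text{for any filling},\\
n_2(a_1,a_2)&\equiv q_{\mathfrak s}(a_1a_2)-\tfrac12\operatorname{lk}(C_{12},C_{12}'),\\
n_4(a_1,\dots,a_4)&\equiv\tfrac13\bigl[\operatorname{lk}(C_{12},C_{34})-\operatorname{lk}(C_{13},C_{24})+\operatorname{lk}(C_{14},C_{23})\bigr],\\
n_j&\equiv0\quad\text{for }j\ge6.
\end{aligned}$$
*The classes $2t\,\mathbf n_2$ and $3t\,\mathbf n_4$ are integral.*

This gives the topological description of the set of framings asked for in [SS, §1.4]. Both denominators are attained (Example 4.1.1).

The number $\mathbf n_0$ is the correction term of [Ma] and [SS, §6.2]. In the family index theorem of Melrose and Piazza [MP], the boundary term is an eta form, which depends on the metric and need not be closed. In (1.1) both terms on the right are metric-independent cohomology classes. Defining invariants by relative cup products on a coboundary is a classical idea; see Eells–Kuiper [EK]. The self-linking number in the formula for $n_2$ is a form of the Sato–Levine invariant [Sat].

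### 1.3 Diffeomorphisms

One would prefer a natural Floer spectrum with neither fractional bundles nor inverted primes. No choice of framing provides one. For a diffeomorphism $f$ of $Y$, write $\bar f$ for the induced automorphism of $B$.

**Theorem 1.3.1.** *Let $Y$ be the circle bundle of Euler number $-\ell\le-2$ over a surface of genus two. Let $\mathfrak s$ be induced by a spin structure on the base.*

1. *The homotopy types $\mathcal{SWF}(Y,\mathfrak s,\mathfrak P)$, for $\mathfrak P\in\mathrm{Fr}(Y,\mathfrak s)$, are pairwise inequivalent.*
2. *There is an orientation-preserving involution $f$ of $Y$, preserving $\mathfrak s$, such that $\bar f^*\mathcal{SWF}(Y,\mathfrak s,\mathfrak P)\not\simeq\mathcal{SWF}(Y,\mathfrak s,\mathfrak P)$ for every $\mathfrak P$.*
3. *For every $\mathfrak P$, no $S^1$-self-equivalence of the unparameterized Floer spectrum induces $\bar f^*$ on the rational cohomology of its geometric fixed points $\Sigma^\infty B_+$.*

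The obstruction survives inverting any odd integer (Remark 4.4.3). At the level of framings, there is an obstruction at every prime.

**Proposition 1.3.2.** *For each prime $p$ there are an admissible $(Y,\mathfrak s)$ and an orientation-preserving diffeomorphism of order $p$, preserving $\mathfrak s$, which has no fixed point on $\mathrm{Fr}(Y,\mathfrak s)\times_{K(B)}K(B)_{(p)}$.*

### 1.4 Spin structures

Suppose that a spin structure $\mathfrak s$ admits $\mathrm{Pin}(2)$-equivariant framings. The invariant $\kappa(Y,\mathfrak s)$ of [SS, §6.3] is the infimum, over these framings, of
$$2k\bigl(\mathcal{SWF}^{\mathrm{Pin}(2)}(Y,\mathfrak s,\mathfrak P)\bigr)-\mathbf n_0(\mathfrak P),\tag{1.2}$$
where $k$ is an integer extracted from equivariant $K$-theory. Sasahira and Stoffregen expected this quantity to be constant.

**Theorem 1.4.1.** *The number (1.2) is independent of $\mathfrak P$. Moreover, the fibers of $\mathbf n$ on the set of $\mathrm{Pin}(2)$-equivariant framings are the orbits of a finite elementary abelian $2$-group. Thus desuspending by $\mathbf n$ normalizes the $\mathrm{Pin}(2)$-equivariant homotopy type up to suspension by that group.*

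### 1.5 Further directions

We keep the admissibility hypothesis of [SS], without which there are no framings. Our results concern homotopy types, and we do not claim canonical equivalences between their representatives. We do not know whether Proposition 1.3.2 has an analogue for homotopy types when $p$ is odd. We also leave the finite ambiguity in Theorem 1.4.1 unresolved.

### 1.6 Organization

Section 2 constructs $\mathbf n$, and Section 3 proves Theorem 1.1.1. Section 4 contains the examples and the Floer-theoretic computation behind Theorem 1.3.1. Section 5 treats $\kappa$.

## 2. Spectral sections and the correction term

### 2.1 Notation

Fix a metric on $Y$, a spin$^c$ connection with flat determinant, and a base point. Twisting by flat line bundles, trivialized at the base point, gives a family $D$ of Dirac operators over $B$. A *spectral section* $P$ of $-D$ is a continuous family of orthogonal projections that equals $1$ on sufficiently negative eigenspaces of $D$ and $0$ on sufficiently positive ones. We identify $P$ with its image. Spectral sections exist for admissible pairs, and any two have a difference in $K(B)$ [MP].

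A Floer framing is a spectral section, taken up to zero difference [SS, Lemma 3.5.10 and Definition 3.5.11]. We fix the sign of the action of $K(B)$ as follows: if $P=P'\oplus V$, then $\mathfrak P'=\mathfrak P+[V]$.

The construction of [SS] gives approximate Seiberg–Witten flows $\varphi_n$ on finite-rank bundles $F_n\oplus W_n\to B$ of spinors and coexact 1-forms. Let $I_n$ be the parameterized Conley index [MRS] of $\varphi_n$ in a large disk bundle. Put $F_n^-=F_n\cap P$, and let $W_n^-$ be the negative space of $*d$ in $W_n$. For large $n$,
$$\mathcal{SWF}(Y,\mathfrak s,\mathfrak P)=\Sigma^{-F_n^--W_n^-}I_n.$$
By [SS, §3.5 and Corollary 3.6.3],
$$\mathcal{SWF}(Y,\mathfrak s,\mathfrak P+x)=\Sigma^x\mathcal{SWF}(Y,\mathfrak s,\mathfrak P).\tag{2.1}$$
A framing can be transported along a path of auxiliary data by extending the spectral section over the path. Continuation shows that this preserves the homotopy type [SS, §3.3].

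For a filling, $\operatorname{ind}(D_X,\mathfrak P)\in K(\mathrm{Pic}(X))$ is the index of the family $\phi\mapsto(D_X\phi,P(\phi|_Y))$. Removing a summand $V$ from $P$ removes $r^*V$ from the target, so
$$\operatorname{ind}(D_X,\mathfrak P+x)=\operatorname{ind}(D_X,\mathfrak P)+r^*x.\tag{2.2}$$

We use the splitting theorem of Dai and Zhang [DZ1]. Suppose that a family of Dirac operators on $X\cup_YX'$ has product form near $Y$, and that $P$ is a spectral section for the boundary family of $X$. Then its index is $\operatorname{ind}(D_X,P)+\operatorname{ind}(D_{X'},1-P)$.

### 2.2 Four-manifolds

**Lemma 2.2.1.** *An admissible pair has a filling for which $H^1(X;\mathbb Z)\to H^1(Y;\mathbb Z)$ is onto.*

*Proof.* A basis of $H^1(Y;\mathbb Z)$ gives a map $Y\to T^b$, where $b=b_1(Y)$. We have
$$\Omega_3^{\mathrm{Spin}^c}(T^b)\cong\bigoplus_{J\subset\{1,\dots,b\}}\Omega^{\mathrm{Spin}^c}_{3-|J|}.$$
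The $J$-component is the preimage of a regular value of the projection to $T^J$. The coefficient groups in degrees $0,1,2,3$ are $\mathbb Z,0,\mathbb Z,0$, and the group in degree two is detected by $c_1$. Up to sign, the components of our class are therefore $\langle a_ia_ja_k,[Y]\rangle$ and $\frac12\langle c_1(\mathfrak s)a_i,[Y]\rangle$. All of them vanish. Take a null-bordism and discard its closed components. ∎

Call such a filling *full*. For a full filling, $r$ has a section which is a homomorphism, so $r^*$ is split injective on integral cohomology.

**Lemma 2.2.2.** *Let $M=X\cup_YX'$ be a closed spin$^c$ 4-manifold, with $(Y,\mathfrak s)$ admissible. Over $\mathrm{Pic}(M)$, the index of $D_M$ is the sum of the pullbacks of $\tau(X)$ and $\tau(X')$.*

*Proof.* Let $a_i$ be a basis of $H^1(M;\mathbb Z)$, with dual basis $x_i\in H^1(\mathrm{Pic}(M))$. The universal line bundle has Chern class $\Omega=\pm\sum a_ix_i$. The family index theorem [AS] gives
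$$\operatorname{ind}D_M=\int_M\hat A\,e^{c/2+\Omega}=\frac{c^2-\sigma(M)}8-\frac12\sum_{i<j}\langle ca_ia_j,[M]\rangle x_ix_j+\sum_{i<j<k<l}\langle a_ia_ja_ka_l,[M]\rangle x_ix_jx_kx_l.$$
This is $\tau(M)$, because on a closed manifold the three signed terms in $\tau_4$ are equal.

Suppose $x,y\in H^2(M;\mathbb Q)$ vanish on $Y$. Lifting $x$ to $H^2(M,Y)=H^2(X,Y)\oplus H^2(X',Y)$ shows that
$$\langle xy,[M]\rangle=x|_X\cdot y|_X+x|_{X'}\cdot y|_{X'}.$$
This applies to $c$. It also applies to each $a_ia_j$, by Poincaré duality and the vanishing of the triple cup product on $Y$. Additivity of the signature finishes the proof. ∎

For a torsion class $h\in H^2(Y;\mathbb Z)$, choose a filling over which $h$ extends to an integral class $x$; any simply connected filling will do. Put
$$q_{\mathfrak s}(h)=\tfrac12(c\cdot x-x\cdot x)\bmod\mathbb Z.$$
To see that this is well defined, glue two choices together and use that $c$ is characteristic on a closed manifold. Up to sign conventions, this is the function studied in [DM].

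We also recall a standard formula. Suppose that $x,y$ are dual to transverse properly embedded surfaces $G,G'\subset X$ with disjoint, rationally null-homologous boundaries. Then
$$x\cdot y=\#(G\cap G')-\operatorname{lk}(\partial G,\partial G').\tag{2.3}$$
It follows by closing up $G$ and $G'$ with rational 2-chains at different levels of a collar.

### 2.3 Proof of Theorem 1.2.1

Let $X'$ be a full filling with its orientation reversed. Choose a homomorphic section $j:B\to\mathrm{Pic}(X')$ of restriction, and define
$$\mathbf n(\mathfrak P)=j^*\bigl(\tau(X')-\operatorname{ind}(D_{X'},1-P)\bigr).$$
Let $X$ be any filling. For $a\in\mathrm{Pic}(X)$, the flat line bundles $a$ and $jr(a)$ agree on $Y$. The identification is unique once base-point trivializations are fixed. They therefore glue to a family on $M=X\cup_YX'$. The splitting theorem and Lemma 2.2.2 give
$$\operatorname{ind}(D_X,P)+r^*j^*\operatorname{ind}(D_{X'},1-P)=\tau(X)+r^*j^*\tau(X'),$$
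which is (1.1).

Now take $X$ full. Injectivity of $r^*$ proves uniqueness, and hence naturality. By (2.2) it also gives
$$\mathbf n(\mathfrak P+x)=\mathbf n(\mathfrak P)+x.\tag{2.4}$$
So $\mathbf n$ is a bijection onto a coset of $H^{\rm ev}(B;\mathbb Z)$. By homotopy invariance of the index, $\mathbf n$ is constant under transport along a path of auxiliary data. Since $\mathbf n$ is injective, transport of framings is independent of the path.

It remains to identify the coset. Extend the classes $a_i$ to integral classes $\hat a_i$ on $X$. The index is integral, so (1.1) gives
$$\mathbf n_j(a_1,\dots,a_j)\equiv-\tau_j(\hat a_1,\dots,\hat a_j)\pmod{\mathbb Z}.\tag{2.5}$$
This settles the degrees $0$ and $j\ge6$.

Extend the surfaces $S_i$ to cooriented hypersurfaces $V_i\subset X$ in general position, dual to $\hat a_i$. Then $V_i\cap V_j$ is dual to $\hat a_i\hat a_j$. Parallel copies of $V_1\cap V_2$ are disjoint, so (2.3) gives
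$$\tfrac12c\cdot(\hat a_1\hat a_2)\equiv q_{\mathfrak s}(a_1a_2)+\tfrac12(\hat a_1\hat a_2)\cdot(\hat a_1\hat a_2)=q_{\mathfrak s}(a_1a_2)-\tfrac12\operatorname{lk}(C_{12},C'_{12}).$$
In degree four, apply (2.3) to the three terms of $\tau_4$. Counted with its sign, each term contributes the same integer $\#(V_1\cap V_2\cap V_3\cap V_4)$. One third of the sum of these contributions is an integer, and the remaining linking numbers give the stated formula.

Finally, $t\hat a_1\hat a_2$ lifts to $H^2(X,Y;\mathbb Z)$. Hence $t(\hat a_1\hat a_2)\cdot y$ is an integer for every integral class $y$ that is torsion on $Y$. By (2.5), $2t\,\mathbf n_2$ and $3t\,\mathbf n_4$ are integral. ∎

## 3. Well-definedness

### 3.1 The Seiberg–Witten invariant

**Definition 3.1.1.** Put $\mathcal{SWF}(Y,\mathfrak s)=\Sigma^{-\mathbf n(\mathfrak P)}\mathcal{SWF}(Y,\mathfrak s,\mathfrak P)$.

To realize the fractional suspension, let $\mathcal S_N$ be the symmetric monoidal $\infty$-category of genuine $S^1$-spectra with $N$ inverted. We regard parameterized spectra as functors $B\to\mathcal S_N$, as in [ABG]. An ex-space defines such a functor through the suspension spectra of its homotopy fibers. The pushforward $\nu_!$ to a point is the colimit.

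**Lemma 3.1.2.** *The assignment $x\mapsto S^x_B$ extends naturally to a homomorphism from $\tilde K(B)[1/N]$ to the group of invertible objects of $\mathrm{Fun}(B,\mathcal S_N)$. Each $S^x_B$ has fibers equivalent to the unit, and smashing with it preserves finite objects.*

*Proof.* The functor $V\mapsto S^V$ takes direct sums of Hermitian vector spaces to smash products of invertible objects. Group completion gives a map of spectra $J:ku\to\mathrm{pic}(\mathcal S_N)$. For $i\ge2$,
$$\pi_i\mathrm{pic}(\mathcal S_N)=\pi_{i-1}^{S^1}(S^0)[1/N].$$
So $N$ acts invertibly on the cover $\mathrm{pic}(\mathcal S_N)_{\ge2}$. The restriction of $J$ to $ku_{\ge2}$ therefore extends uniquely over $ku_{\ge2}[1/N]$. Evaluating on the finite complex $B$ gives the homomorphism, and evaluating on a point identifies the fibers.

A finite object is built from finitely many cells $b_!(S^1/H_+\wedge S^k)$, where $b$ is the inclusion of a point of $B$. The projection formula gives $S^x_B\wedge b_!E\simeq b_!E$, so finiteness is preserved. ∎

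### 3.2 Proof of Theorem 1.1.1

Equations (2.1) and (2.4) show that Definition 3.1.1 is independent of $\mathfrak P$. Both of its ingredients are invariant under transport and natural under diffeomorphisms. If $b_1=0$, take $P$ to be the nonpositive spectral projection. Then (1.1) is Manolescu's definition of $n(Y,\mathfrak s,g)$, and we recover his invariant.

Now put $N=6t$ and $\tilde{\mathbf n}=\mathbf n-\mathbf n_0$. Consider only framings with $0\le\mathbf n_0<1$. They form a torsor over $\tilde K(B)$, and their common value of $\mathbf n_0$ is the formal shift in the statement.

(1) By Theorem 1.2.1, $\tilde{\mathbf n}(\mathfrak P)\in\tilde K(B)[1/N]$. By Lemma 3.1.2, the object
$$S_B^{-\tilde{\mathbf n}(\mathfrak P)}\wedge_B\mathcal{SWF}(Y,\mathfrak s,\mathfrak P)[1/N]$$
is defined and finite. By (2.1) and (2.4), its equivalence class is independent of $\mathfrak P$. The same holds after applying $\nu_!$.

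(2) Multiplication by $N$ is a finite covering $\mu:B\to B$ which acts on $H^j(B)$ by $N^j$. Thus $\mu^*\tilde{\mathbf n}$ is integral, and $\Sigma^{-\mu^*\tilde{\mathbf n}(\mathfrak P)}\mu^*\mathcal{SWF}(Y,\mathfrak s,\mathfrak P)$ is the required element of $\mathcal T(B)$.

(3) Restrict further to framings with $\mathbf n_j=0$ for all $j\ge6$; these exist by Theorem 1.2.1. Two of them differ by an element of $H^2(B;\mathbb Z)\oplus H^4(B;\mathbb Z)$. Such an element is a sum of classes pulled back from $\tilde K(S^2)$ and $\tilde K(S^4)$, by projecting to coordinate tori and collapsing onto their top cells. The nonequivariant spherical fibrations of these classes are classified by $\pi_1^s=\mathbb Z/2$ and $\pi_3^s=\mathbb Z/24$. They become trivial when $6$ is inverted, so all these framings then give the same underlying parameterized spectrum. ∎

**Remark 3.2.1.** In (1) and (2), one can replace $6t$ by the order of $\tilde{\mathbf n}$ modulo $\tilde K(B)$. For example, this order is $1$ if $H^1(Y;\mathbb Z)$ has a basis dual to disjoint surfaces.

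## 4. Computation

### 4.1 Examples

**Example 4.1.1.** Let $X$ be the disk bundle of a line bundle $E$ of degree $-\ell<0$ over a surface $\Sigma$ of genus at least two, and let $Y=\partial X$. Then $H^1(Y)=H^1(X)=H^1(\Sigma)$ and $t=\ell$. Define $\theta\in H^2(B;\mathbb Z)$ by $\theta(a,b)=\langle ab,[\Sigma]\rangle$.

Give $X$ the spin$^c$ structure with $\langle c,[\Sigma]\rangle=k$, where $k\equiv\ell\bmod2$. Since $x\cdot y=-\langle x,[\Sigma]\rangle\langle y,[\Sigma]\rangle/\ell$, equation (2.5) gives
$$\mathbf n_2\equiv-\frac{k}{2\ell}\,\theta,\qquad\mathbf n_4\equiv\frac1{3\ell}\cdot\frac{\theta^2}2.$$
The classes $\theta$ and $\theta^2/2$ are indivisible. For $\ell$ odd and $k=1$, the orders of $\mathbf n_2$ and $\mathbf n_4$ modulo integral classes are exactly $2t$ and $3t$.

**Example 4.1.2.** In the same setting, let $\mathfrak s$ be induced by a spin structure on $\Sigma$. It extends over $X$ with $c=c_1(E)$, so $\mathbf n_2\equiv\theta/2$.

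Take a reflection of $\Sigma$ which acts on a symplectic basis of $H^1(\Sigma;\mathbb Z)$ by $a_i\mapsto a_i$ and $b_i\mapsto-b_i$. Make it antiholomorphic, and take $E=\mathcal O(-\ell x)$ for a fixed point $x$. The reflection lifts to an antilinear involution of $E$, and hence to an orientation-preserving involution $f$ of $X$ and of $Y$. It changes the spin$^c$ structure on $X$ by $-c_1(E)$. This class vanishes on $Y$, so $f$ preserves $\mathfrak s$.

An $f$-invariant form vanishes on $(a_1,b_1)$, whereas $\mathbf n_2(a_1,b_1)\in\frac12+\mathbb Z$. Thus $f$ fixes no framing, even after localization at $2$.

*Proof of Proposition 1.3.2.* Example 4.1.2 covers $p=2$, so let $p$ be odd. Take a sphere with $p$ holes which are cyclically permuted by a rotation, and let $S$ be its double. The boundary curves $\gamma_1,\dots,\gamma_p$ span a Lagrangian summand $\Lambda\subset H_1(S;\mathbb Z)$, subject to the single relation $\sum\gamma_i=0$.

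Let $\psi$ be the product of the $p$-th powers of the right-handed Dehn twists along the $\gamma_i$, chosen to commute with the rotation. Let $Y$ be the mapping torus of $\psi$, and let $f$ be induced by the rotation. We have
$$\psi_*x-x=\pm p\sum_i(x\cdot\gamma_i)\gamma_i.$$
Pairing with $x$ shows that $\ker(\psi_*-1)=\Lambda$. The image of $\psi_*-1$ thus has finite index in $\Lambda$, and it lies in $p\Lambda$.

It follows that $H^1(Y;\mathbb Z)$ is generated by the class $z$ dual to the fiber and the classes $a_i$ dual to the disjoint tori $\gamma_i\times S^1$. They satisfy $z^2=a_ia_j=0$, so the triple cup product vanishes. Also $\sum a_i=0$, and $f$ fixes $z$ and permutes the $a_i$ cyclically. So every $f$-invariant rational form vanishes on $(z,a_1)$.

The torsion subgroup of $H_1(Y)$ is $\Lambda/\operatorname{im}(\psi_*-1)$. It has the $f$-invariant character $\gamma_i\mapsto1/p\in\mathbb Q/\mathbb Z$. Let $h\in\mathrm{Tors}\,H^2(Y;\mathbb Z)$ be the invariant class that corresponds to this character under the linking form.

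The number of spin structures is a power of $2$, so $f$ fixes one of them, say $\mathfrak s_0$. The class $za_1$ is dual to $\pm\gamma_1$. By the definition of $q$ and (2.3),
$$q_{\mathfrak s_0+h}(za_1)-q_{\mathfrak s_0}(za_1)=\pm1/p.$$
By Theorem 1.2.1, one of the two invariant spin$^c$ structures $\mathfrak s_0$, $\mathfrak s_0+h$ has $\mathbf n_2(z,a_1)\notin\mathbb Z_{(p)}$. For that structure, the coset $\mathbf n+K(B)_{(p)}$ contains no invariant element. ∎

### 4.2 Variation of the Dirac operator

To prove Theorem 1.3.1, we must show that the homotopy type remembers the framing. We will compute it with a perturbed operator.

Fix an integer Sobolev exponent $k>5$. As in [SS, §4.1], let $A_n(\epsilon)$ be the fiber product of the $L^2_k$-disk bundles of radius $\epsilon$ in $F_n^\pm$ and $W_n^\pm$. Let $Z_n$ be the maximal invariant set in $A_n(R)$, for a fixed large $R$.

**Lemma 4.2.1.** *Let $\mathfrak a$ be a smooth Hermitian endomorphism of the spinor bundle. The construction of [SS] applies with $D+\mathfrak a$ in place of $D$. It gives the same homotopy type, if framings are transported along $D+s\mathfrak a$, $0\le s\le1$. The perturbed flows have the following properties.*

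*(a) Any sequence of orbits in $Z_n$, with $n\to\infty$, has a subsequence converging to a finite-energy trajectory. The convergence is in $L^2_{k-1}$, uniformly on compact intervals.*

*(b) Let $Z_n'\subset Z_n$ be compact invariant sets, and suppose that all such limits of orbits in $Z_n'$ lie in the zero section $B$. Then, for any $\epsilon>0$, we have $Z_n'\subset A_n(\epsilon)$ for large $n$.*

*(c) Suppose that $D+\mathfrak a$ is invertible over all of $B$, and let $P$ be its negative spectral bundle. For each small $\epsilon$ and all large $n$, the set $A_n(\epsilon)$ is an isolating neighborhood with index $S_B^{F_n^-\oplus W_n^-}$.*

*Proof.* For $\mathfrak a=0$, part (a) is proved in [SS, §2.7]. Part (b) is the argument of [SS, Proposition 4.1.3], which uses only that the sets are compact and invariant. Part (c) is the index-pair calculation in the proof of [SS, Theorem 4.1.2]; that calculation does not use the absence of irreducible solutions. These results are applied with scalar $\mathfrak a$ in [SS, §4.2].

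Those arguments, and the continuation result [SS, Theorem 3.3.1], treat $D$ as a family of first-order self-adjoint elliptic operators whose variation over $B$ is Clifford multiplication. They use two further facts, which we check for $D+s\mathfrak a$, uniformly in $s$.

The first is that the gaps in the spectrum have bounded length [SS, Theorem 2.4.3]. This property is preserved by bounded self-adjoint perturbations.

The second is the uniform bound on finite-type trajectories [SS, Proposition 2.3.2]. On $\mathbb R\times Y$ the Dirac equation becomes $D_A^+\Phi=-s\mathfrak a\Phi$. The induced connection on endomorphisms is independent of $A$, so $|D_A^-D_A^+\Phi|\le C(|\Phi|+|\nabla_A\Phi|)$. The Weitzenböck formula and the curvature equation then give
$$\Delta|\Phi|^2+|\Phi|^4\le C'|\Phi|^2.$$
Since $\Phi$ is bounded, the maximum principle gives $|\Phi|^2\le C'$. The higher bounds follow by elliptic bootstrapping as in [Ma, Proposition 1], which is unaffected by a smooth term of order zero.

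Continuation in $s$ now identifies the homotopy types. ∎

### 4.3 Circle bundles over a surface of genus two

Let $\pi:Y\to\Sigma$ and $\mathfrak s$ be as in Theorem 1.3.1. We use the geometry and the circle-invariance argument of Mrowka–Ozsváth–Yu [MOY], adding a perturbation that makes the reducible solutions nondegenerate. For a related use of perturbations on mapping tori, see F. Lin [Li].

Give $\Sigma$ a metric of constant curvature and area $2\pi$, with area form $\mathrm{vol}$. Let $\xi$ generate the circle action, with period $2\pi$. Choose a connection form $\eta$ with $\eta(\xi)=1$ and $d\eta=\ell\,\mathrm{vol}$. Give $Y$ the metric $\eta^2+\pi^*g_\Sigma$ and the orientation $\eta\wedge\mathrm{vol}$.

The spinor bundle is $\pi^*(K^{1/2}\oplus K^{-1/2})$. Let $\Gamma=\mathrm{diag}(1,-1)$, so that $\rho(\eta)=i\Gamma=-\rho(\mathrm{vol})$. For a real 1-form $w$ and $m\in\mathbb R$, add $i(w+m\eta)$ to the spin connection pulled back from $\Sigma$. The resulting connection $\nabla$ defines an operator
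$$D^m_w=i\Gamma\nabla_\xi+D_\Sigma,$$
where $D_\Sigma$ is the horizontal part. Both summands are self-adjoint, and $D_\Sigma$ anticommutes with $\Gamma$. The operator $D_w^m$ differs from the Riemannian Dirac operator twisted by $iw$ by a Hermitian endomorphism independent of $w$. So Lemma 4.2.1 applies.

**Lemma 4.3.1.** *For $m=\pm1/(2\ell)$, the family $D^m$ is invertible over $B$. The two framings given by the negative spectral bundles can be labelled so that $\mathfrak P_+=\mathfrak P_-+\theta$.*

*Proof.* Harmonic 1-forms on $Y$ are pulled back from $\Sigma$, so the family splits into Fourier modes along the fibers. On the $j$-th mode it is $D_\Sigma-(j+m)\Gamma$, with square $D_\Sigma^2+(j+m)^2$. This proves invertibility. It also shows that only the mode $j=0$ contributes to the spectral flow in $K(B)$, in the sense of [DZ2], as $m$ crosses zero.

On that mode, deform $D_\Sigma$ by finite-rank self-adjoint operators anticommuting with $\Gamma$. This keeps $D_\Sigma-m\Gamma$ invertible for $m\neq0$. By the usual construction of the index bundle, we can arrange that $D_\Sigma$ is the sum of an invertible family and the zero operator on a finite-rank graded bundle $V^+\oplus V^-$. Here $[V^+]-[V^-]=\operatorname{ind}D_\Sigma^+$.

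As $m$ increases through zero, the negative space of $-m\Gamma$ on this bundle changes from $V^-$ to $V^+$. So the framings differ by $\pm\operatorname{ind}D_\Sigma^+$. Finally, $\operatorname{ind}D_\Sigma^+=\int_\Sigma e^\Omega=-\theta$. ∎

The perturbed Chern–Simons–Dirac functional is
$$\mathcal L(w,\phi)=\frac12\int_Yw\wedge dw+\frac12\int_Y\langle D^m_w\phi,\phi\rangle.$$

**Proposition 4.3.2.** *Let $m=\pm1/(2\ell)$. The critical set of $\mathcal L$, modulo based gauge transformations, is $B\sqcup\mathcal C$. Here $\mathcal C$ is a compact free $S^1$-space with $\mathcal C/S^1\cong\Sigma$. We have $\mathcal L=0$ on $B$ and $\mathcal L=\pi^2/(2\ell)$ on $\mathcal C$.*

*Proof.* The equations are $D_w^m\phi=0$ and $\rho(i\,dw)=(\phi\phi^*)_0$. The solutions with $\phi=0$ form $B$. Consider a solution with $\phi=(\alpha,\beta)\ne0$.

Horizontal lifts of vector fields commute with $\xi$, and $\iota_\xi d\eta=0$. So the anticommutator of $i\Gamma\nabla_\xi$ and $D_\Sigma$ is the off-diagonal part of $\rho(i\,dw)$. The curvature equation then gives
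$$0=\|D^m_w\phi\|^2=\|\nabla_\xi\phi\|^2+\|D_\Sigma\phi\|^2+2\int_Y|\alpha|^2|\beta|^2.$$
All three terms vanish. Hence $dw=h\,\mathrm{vol}$, with $h=\frac12(|\alpha|^2-|\beta|^2)$.

The connection $d+i(w+m\eta)$ has horizontal curvature. Its holonomy along the fibers is trivial, because $\nabla_\xi\phi=0$. It therefore descends to a line bundle $L$ on $\Sigma$ [MOY, Proposition 5.1.3]. If $\bar h$ denotes the mean value of $h$, then
$$\deg L=-\bar h-m\ell.$$
Since $\pi^*L$ is trivial, $\ell$ divides $\deg L$.

The spinors $\alpha$ and $\bar\beta$ descend to holomorphic sections of $K^{1/2}\otimes L$ and $K^{1/2}\otimes L^{-1}$. Their product vanishes, so one of them is identically zero. If $\alpha\ne0$, then $\deg L\ge-1$ and $\bar h>0$, so
$$-1\le\deg L<-m\ell\le\tfrac12.$$
As $\ell\ge2$, this forces $\deg L=0$ and $m<0$. In the same way, $\beta\ne0$ forces $\deg L=0$ and $m>0$.

For $m<0$, the irreducible solutions are thus the pullbacks of the solutions of the vortex equations
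$$\bar\partial\alpha=0,\qquad iF_L=\tfrac12(1-|\alpha|^2)\,\mathrm{vol}$$
on the degree-one bundle $K^{1/2}\otimes L$. There is exactly one gauge class of solutions for each effective divisor of degree one [Br]. Sending a solution to the zero of $\alpha$ identifies $\mathcal C/S^1$ with $\Sigma$. For $m>0$, use $\bar\beta$ and $L^{-1}$ instead.

It remains to compute $\mathcal L$. Since $\iota_\xi dw=0$, the integral of $w$ over a fiber is a constant $2\pi w_0$. The identity $\int\eta\wedge dw=\int d\eta\wedge w$ gives $\bar h=\ell w_0$. As $|\bar h|=\frac12$,
$$\mathcal L=\frac12\int w\wedge dw=2\pi^2w_0\bar h=\frac{\pi^2}{2\ell}.\qquad∎$$

### 4.4 Proof of Theorem 1.3.1

We use rational Čech cohomology. Put $\mathcal R=H^*_{S^1}(B)=H^*(B)[u]$, with $\deg u=2$.

The $S^1$-fixed part of $U=\mathcal{SWF}(Y,\mathfrak s,\mathfrak P)$ is $S^0_B$. The localization theorem identifies $u^{-1}\tilde H^*_{S^1}(\nu_!U)$ with $\mathcal R[u^{-1}]$. Let $\mathcal I(\mathfrak P)$ be the image of $\tilde H^*_{S^1}(\nu_!U)$ in this module. It is a graded version of the module $\mathcal I_\Lambda$ in [SS, §6.2].

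A stable self-equivalence of $S^0_B$ acts on cohomology by $\pm1$, so $\mathcal I(\mathfrak P)$ depends only on the parameterized homotopy type. By (2.1) and the Thom isomorphism,
$$\mathcal I(\mathfrak P+x)=e(x)\,\mathcal I(\mathfrak P),\qquad e(x)=\sum_ic_i(x)\,u^{\operatorname{rank}x-i}.\tag{4.1}$$

Let $\theta^\perp\subset H^2(B)$ be the kernel of multiplication by $\theta$. It has dimension five and does not contain $\theta$. A superscript $2$ will denote the part of a module in degree two.

**Proposition 4.4.1.** *We have $\mathcal I(\mathfrak P_+)^2=\mathbb Q\,(u+\theta/2)\oplus\theta^\perp$.*

*Proof.* Fix $m=\pm1/(2\ell)$ and its framing $\mathfrak P$. We first show that $\mathcal I(\mathfrak P)^2$ is a subspace of $\mathcal R^2$ of codimension at most one.

*Step 1: an attractor–repeller pair.* Let $v=\pi^2/(4\ell)$, which lies strictly between the two critical values. For large $n$ and all $s\in[1,2]$, the time-$s$ map of $\varphi_n$ takes $Z_n\cap\{\mathcal L\le v\}$ into $\{\mathcal L<v\}$. Otherwise, Lemma 4.2.1(a) would give a trajectory $\gamma$ and some $s\ge1$ with
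$$\mathcal L(\gamma(0))\le v\le\mathcal L(\gamma(s)).$$
This trajectory would be stationary, and $v$ would be a critical value.

By iteration, the same inclusion holds for all $s\ge1$. So the maximal invariant subset $Z_n^-$ of $Z_n\cap\{\mathcal L\le v\}$ is an attractor in $Z_n$. Its dual repeller $Z_n^+$ lies in $\{\mathcal L>v\}$.

Along a finite-energy trajectory, $\mathcal L$ tends to critical values at both ends. Hence limits of orbits in $Z_n^-$ are stationary points in $B$, and limits of orbits in $Z_n^+$ are stationary points in $\mathcal C$.

Choose $\epsilon$ so small that $\mathcal L<v$ on $A_n(\epsilon)$ and Lemma 4.2.1(c) applies. By Lemma 4.2.1(b), $Z_n^-$ is the maximal invariant set in $A_n(\epsilon)$ for large $n$. Its index is therefore $S_B^{F_n^-\oplus W_n^-}$. The reduced equivariant cohomology of this index is free over $\mathcal R$ on a Thom class $\mu$.

*Step 2: classes which annihilate the repeller.* Let $\mathcal K$ be the kernel of
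$$\mathcal R^2\to H^2_{S^1}(\mathcal C)=H^2(\Sigma)=\mathbb Q.$$
It has codimension at most one. By continuity of Čech cohomology, $\mathcal K$ restricts to zero on some invariant $L^2_{k-1}$-neighborhood $O$ of $\mathcal C$. We may assume that $S^1$ acts freely on $O$.

For large $n$, the repeller lies in $O$, so it has an index pair inside $O$. Let $M$ be the equivariant cohomology of its index. The $\mathcal R$-module structure on $M$ is independent of the index pair, by invariance of the Conley index over $B$ [MRS]. Therefore $\mathcal KM=0$.

*Step 3: the exact sequence.* The attractor–repeller sequence [Sal] is the cohomology sequence of a triple of $S^1$-spaces over $B$. It is thus an exact sequence of $\mathcal R$-modules
$$\tilde H^*_{S^1}(\nu_!I_n)\longrightarrow\mathcal R\mu\xrightarrow{\ \delta\ }M.$$
The repeller has no $S^1$-fixed points, so restriction to the fixed set factors through the first map. On the fixed set, $\mu$ restricts to $e(F_n^-)$ times the Thom class of $W_n^-$. After desuspending, we obtain
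$$\mathcal I(\mathfrak P)=\{x\in\mathcal R:\delta(x\mu)=0\}\supset\mathcal K.$$
This proves the first assertion.

*Step 4: comparing the two signs of $m$.* Since $\dim\mathcal R^2=7$, we have $\dim\mathcal I(\mathfrak P_+)^2\ge6$. The $K$-theory class with Chern character $\theta$ has $e(\theta)=\exp(\theta/u)$. By Lemma 4.3.1 and (4.1),
$$\mathcal I(\mathfrak P_+)^2\subset\mathcal R^2\cap\exp(\theta/u)\,\mathcal R^2.$$
For $s\in\mathbb Q$ and $\lambda\in H^2(B)$,
$$\exp(-\theta/u)(su+\lambda)=su+(\lambda-s\theta)-u^{-1}\theta(\lambda-s\theta/2).$$
So the intersection is $\mathbb Q(u+\theta/2)\oplus\theta^\perp$. It has dimension six, and equality follows. ∎

A similar pair of lattices, related by an exponential of the intersection form, appears in the Heegaard Floer computation of Jabuka and Mark [JM].

**Corollary 4.4.2.** *Let $x\in K(B)\otimes\mathbb Q$ have integer rank. If $e(x)\mathcal I(\mathfrak P_+)=\mathcal I(\mathfrak P_+)$, then $x=0$.*

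*Proof.* The module is nonzero and bounded below, so $x$ has rank zero. Write $e(x)=1+c_1/u+c_2/u^2$.

For $\lambda\in\theta^\perp$, the element $e(x)\lambda=\lambda+c_1\lambda/u$ must lie in $\mathcal R^2$. Hence $c_1$ annihilates $\theta^\perp$, which means $c_1\in\mathbb Q\theta$. Next,
$$e(x)(u+\theta/2)-(u+\theta/2)=c_1+(c_2+c_1\theta/2)/u$$
must lie in $\mathcal I(\mathfrak P_+)^2$. This gives $c_1\in\theta^\perp$, so $c_1=0$. It then gives $c_2=0$. Rank and Chern classes determine the Chern character, so $x=0$. ∎

By (4.1) and Corollary 4.4.2, the map $\mathfrak P\mapsto\mathcal I(\mathfrak P)$ is injective. This proves (1).

Let $f$ be the involution of Example 4.1.2. By naturality, $\bar f^*\mathcal I(\mathfrak P)=\mathcal I(f\mathfrak P)$. Since $f\mathfrak P\ne\mathfrak P$,
$$\bar f^*\mathcal I(\mathfrak P)\ne\mathcal I(\mathfrak P).$$
This proves (2).

A self-equivalence of the unparameterized spectrum induces an automorphism of $H^*(B)$ through the fixed points. The $u$-linear extension of this automorphism preserves $\mathcal I(\mathfrak P)$, so it cannot be $\bar f^*$. This proves (3). ∎

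**Remark 4.4.3.** Let $N$ be odd and $x\in\tilde K(B)[1/N]$. The object $S_B^x$ of Lemma 3.1.2 has a Thom class. Its geometric fixed points are trivial, by uniqueness of the extension of $J$. Its Euler class is multiplicative in $x$, takes values in a uniquely divisible group, and equals $e(x)$ for integral $x$. So it equals $e(x)$ in general.

The argument above then shows that $S^x_B\wedge_B\mathcal{SWF}(Y,\mathfrak s,\mathfrak P)[1/N]$ can be $f$-invariant only if $\mathbf n(\mathfrak P)+x$ is. That is impossible, since $0\notin\frac12+\mathbb Z[1/N]$. In this sense the prime $2$ must be inverted in Theorem 1.1.1(1).

## 5. The $K$-theoretic Frøyshov invariant

Let $\mathfrak s$ be a spin structure admitting equivariant framings, and put $G=\mathrm{Pin}(2)$. The element $j$ acts on $B$ by $-1$. A *Quaternionic bundle* on $B$ is a complex bundle with an antilinear lift of this involution whose square is $-1$. In particular it is a real $G$-vector bundle. The equivariant framings form a torsor over the Grothendieck group $KQ(B)$ of such bundles, and (2.1) holds for $x\in KQ(B)$ [SS, Theorem 3.1.1 and Lemma 3.5.12].

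**Lemma 5.1.** *Every Quaternionic bundle $V$ on $B$ has a $G$-equivariant spin structure.*

*Proof.* The fiber over $0$ is $\mathbb H^d$ for some $d$, so $V$ has complex rank $2d$. Choose an invariant metric. On $\det V$, the map $j$ is antilinear with square $1$. Since $-1$ acts trivially on the torsion-free group $H^2(B;\mathbb Z)$, this forces $c_1(V)=0$.

In a unitary trivialization of $\det V$, we have $j(b,z)=(-b,g(b)\bar z)$, where $g:B\to U(1)$ is even. An even map is null-homotopic, so $g=e^{ih}$ for a real function $h$. The function $h(b)-h(-b)$ is locally constant and vanishes at $0$, so $h$ is even. Thus $e^{ih/2}$ is a $j$-invariant unit section of $\det V$.

Let $\mathcal F$ be the $SU(2d)$-bundle of unitary frames $p:\mathbb H^d\to V_b$ taking the standard $j$-invariant complex volume element to this section. The group $G$ acts on $\mathcal F$ by $g\cdot p=gpg^{-1}$. Its action on $V=\mathcal F\times_{SU(2d)}\mathbb H^d$ is $g[p,v]=[g\cdot p,gv]$.

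The groups $SU(2d)$ and $Sp(1)\supset G$ are simply connected, so their representations in $SO(4d)$ lift uniquely to $\mathrm{Spin}(4d)$. Write $\tilde g$ for the lift of $g\in G$. By uniqueness, the lift of $SU(2d)$ is compatible with conjugation by $G$. Therefore
$$g[p,s]=[g\cdot p,\tilde gs]$$
defines the required action on $\mathcal F\times_{SU(2d)}\mathrm{Spin}(4d)$. ∎

*Proof of Theorem 1.4.1.* We recall the definition of $k(U)$ from [SS, §6.3]. Restrict $\tilde K_G(\nu_!U)$ to the $S^1$-fixed sphere over $0\in B$, and apply Bott periodicity. The image is an ideal in $R(G)$, and this ideal determines $k(U)$. Moreover, $k(\Sigma^{\mathbb H}U)=k(U)+1$.

Let $V$ be a Quaternionic bundle of complex rank $2d$. By Lemma 5.1, $V$ has a Thom class in $K_G$ [At]. Over $0$, this class is a unit multiple of the Bott class of $\mathbb H^d$. By the Thom isomorphism, $\Sigma^VU$ and $\Sigma^{\mathbb H^d}U$ therefore define the same ideal. It follows that
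$$2k(\Sigma^xU)=2k(U)+\operatorname{rank}_{\mathbb C}x\qquad(x\in KQ(B)).$$
By (2.4), $\mathbf n_0$ changes by the same amount. So (1.2) is constant.

Also by (2.4), the fibers of $\mathbf n$ are the orbits of the kernel of $KQ(B)\to K(B)$. Follow this forgetful map by $E\mapsto E\oplus(-1)^*\bar E$. The composite is multiplication by $2$ on $KQ(B)$. The kernel is therefore killed by $2$, and it is finite because $KQ(B)$ is finitely generated. ∎
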